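\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\let\C\relax
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\dpath}{d_{\mathrm{path}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\title[Conformal covariance of the CLE Brownian motion]{Conformal covariance of the CLE Brownian motion\\ and of the ant in the labyrinth}
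\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\kappa\in(4,8)$, Miller and Yuan constructed a canonical resistance form, and hence a canonical Brownian motion, on the gaskets of the conformal loop ensemble $\CLE_\kappa$. They determined how it changes under translations and dilations. We prove that it is covariant under all conformal maps: a map $\varphi$ multiplies the energy measures by $|\varphi'|^{-\alpha}$, where $\alpha$ is the resistance exponent. This identifies the conformal image of the $\CLE_\kappa$ Brownian motion and yields a diffusion on the gaskets which is exactly conformally invariant. Taking $\kappa=6$, we deduce that simple random walk on the critical percolation clusters of the triangular lattice is conformally covariant in the scaling limit. The proof uses the exponential map to convert the uniqueness of the form into covariance under power maps, and then runs the proof of the Riemann mapping theorem inside the class of covariant maps.
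\end{abstract}

\maketitle
\parindent 0pt
\setlength{\parskip}{0.2cm}

\section{Introduction}

\subsection{Overview}

The conformal loop ensembles $\CLE_\kappa$ \cite{She09,SW12} are the conformally invariant families of random loops which describe the interfaces of critical planar lattice models. The basic example is $\CLE_6$, the scaling limit of critical site percolation on the triangular lattice \cite{Smi01,CN06}. Throughout this paper $\kappa\in(4,8)$, so that the loops touch themselves and one another. The clusters of the lattice model correspond to the \emph{gaskets} of the ensemble, which have dimension \cite{SSW09,MSW14}
\[ d=1+\frac2\kappa+\frac{3\kappa}{32}. \]

Each gasket carries three canonical structures, which are the continuum versions of the volume, the graph distance and the electrical resistance of a cluster.
\begin{itemize}
\item The \emph{gasket measure} $\mu$ was constructed by Miller and Schoug \cite{MS22}. Miller and Yuan \cite{MY26} showed that it is a Minkowski content, which for $\kappa=6$ identifies it with the limit of the counting measure from \cite{GPS13}.
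\item The \emph{geodesic metric} was constructed in \cite{AMY25b,MY25a}.
\item The \emph{resistance form} $\CE$ was constructed in \cite{AMY25b,MY25b}. Together with $\mu$ it defines a diffusion, the $\CLE_\kappa$ \emph{Brownian motion}.
\end{itemize}
Using these objects, \DJ ankovi\'c, Markering, Miller and Yuan \cite{DMMY26} proved that simple random walk on critical percolation clusters, de Gennes' ``ant in the labyrinth'' \cite{dG76}, converges to the $\CLE_6$ Brownian motion.

The labyrinth is conformally invariant in the limit, so one would like to know what a conformal map does to the ant. The measure and the geodesic metric are known to be conformally covariant \cite{MS22,MY25a}. For the resistance form, \cite{MY25b} proves translation invariance and shows that dilation by $\lambda$ multiplies resistances by $\lambda^\alpha$, for an exponent $\alpha=\alpha_{\mathrm r}(\kappa)>0$. The same paper shows that the Brownian motion is not conformally \emph{invariant}. Covariance has been anticipated: \cite{MY26} calls $\alpha$ the conformal covariance exponent, and \cite{DMMY26} refers to the form as conformally covariant. To our knowledge, however, no transformation rule has been proved for any non-affine map. We prove such a rule for all conformal maps.

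The closest earlier results are the covariance of the geodesic metric \cite{MY25a} and that of the Liouville quantum gravity metric \cite{GM21}. Gwynne and Miller \cite{GM21} start from covariance under affine maps and compare the metric with its pull-back along a geodesic, at many small scales. An effective resistance is not computed along a single path, and we take a different route. It needs no new multiscale estimate, because we arrange for the uniqueness theorem of \cite{MY25b} to apply directly to one non-affine map.

\subsection{Main results}

Let $\Gamma$ be a nested $\CLE_\kappa$ in a simply connected domain $D\subsetneq\C$. A gasket $\Upsilon$ of $\Gamma$ is an abstract metric space with a projection $\pi$ to the plane (see Section~\ref{ss:cle}). We regard functions on the plane as functions on $\Upsilon$ by composing with $\pi$. We call $\Upsilon$ a \emph{bulk gasket} if $\pi(\Upsilon)$ is a compact subset of $D$. A conformal map $\varphi$ on $D$ carries the gaskets of $\Gamma$ to those of $\varphi(\Gamma)$, and we denote the induced map by $\varphi$ as well.

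Let $\CE(f;\Gamma)$ be the energy of a function $f$ on a gasket and let $R(\cdot,\cdot;\Gamma)$ be the resistance metric. Let $\nu_f=\nu_f(\cdot\,;\Gamma)$ be the energy measure of $f$. It has total mass $\CE(f;\Gamma)$ and is the analog of $|\nabla f|^2dx$.

\begin{theorem}\label{th:form}
Let $\kappa\in(4,8)$, let $\varphi\colon D\to\wt D$ be a conformal map, and let $\Gamma$ be a nested $\CLE_\kappa$ in $D$. Almost surely, the following holds for every bulk gasket $\Upsilon$ of $\Gamma$. A function $f$ on $\Upsilon$ has finite energy if and only if $f\circ\varphi^{-1}$ has finite energy on $\varphi(\Upsilon)$, and in that case
\begin{equation}\label{eq:main}
 \CE(f\circ\varphi^{-1};\varphi(\Gamma))=\int_\Upsilon|\varphi'|^{-\alpha}\,d\nu_f .
\end{equation}
On the remaining gaskets, the same holds for functions with compact support in $\pi^{-1}(D)$.
\end{theorem}

In particular, for distinct points $x,y$ of a bulk gasket,
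\[
 \frac1{R(\varphi(x),\varphi(y);\varphi(\Gamma))}=\min\left\{\int|\varphi'|^{-\alpha}\,d\nu_f: f(x)=1,\ f(y)=0\right\}.
\]

We next describe the effect on the diffusion. Given positive continuous functions $w,m$ on $D$, let $X^{w,m}$ be the diffusion on a bulk gasket associated with the form $f\mapsto\int w\,d\nu_f$ on $L^2(m\mu)$. Thus $w$ is a local conductivity, $m$ is a local mass density, and $X^{1,1}$ is the $\CLE_\kappa$ Brownian motion. Let $\rho_D(z)$ be the conformal radius of $D$ at $z$.

\begin{theorem}\label{th:diffusion}
In the setting of Theorem~\ref{th:form}, almost surely the following hold for every bulk gasket $\Upsilon$.
\begin{enumerate}[(i)]
\item If $w=|\varphi'|^{-\alpha}$ and $m=|\varphi'|^{d}$, then $\varphi(X^{w,m})$ is the $\CLE_\kappa$ Brownian motion on $\varphi(\Upsilon)$.
\item The diffusion with $w=\rho_D^{\alpha}$ and $m=\rho_D^{-d}$ is conformally invariant, including its time parameterization. That is, its image under $\varphi$ is the diffusion on $\varphi(\Upsilon)$ with $w=\rho_{\wt D}^{\alpha}$ and $m=\rho_{\wt D}^{-d}$.
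\item If $\varphi$ is not affine, then $\varphi(X^{1,1})$ is not a time change of the $\CLE_\kappa$ Brownian motion on $\varphi(\Upsilon)$.
\end{enumerate}
\end{theorem}

Our last theorem concerns random walks on the lattice. Take $\kappa=6$, so that $d=91/48$. As in \cite{DMMY26}, let $\Lambda$ be the unit lattice rhombus, and consider critical site percolation in $\Lambda$ on the triangular lattice of mesh $1/n$. Let $b_n$ be the jump rate for which the walk converges in \cite{DMMY26}. Let $\varphi\colon U\to\wt U$ be a conformal map between Jordan domains contained in $\Lambda$.

For a cluster $\CC\subseteq\wt U$ of either color, let $P_n^{\CC}$ be the law of the stationary simple random walk on $\CC$ which jumps to each neighbor at rate $b_n$. For a cluster $\CC\subseteq U$, let $Q_n^{\CC}$ be the law of $\varphi(Y)$, where $Y$ is the stationary walk on $\CC$ which jumps from $x$ to a neighbor $y$ at rate
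\begin{equation}\label{eq:rates}
 b_n\,|\varphi'(x)|^{-91/48}\cdot\frac{|\varphi'(x)|^{-\alpha}+|\varphi'(y)|^{-\alpha}}2 .
\end{equation}
These are quenched laws on the Skorokhod space of planar paths. We give such laws the weak topology, and we give compact sets the Hausdorff topology.

\begin{theorem}\label{th:lattice}
Let $F(K,P)$ be a bounded continuous function of a compact set $K\subseteq\C$ and a law $P$ on paths. Suppose that for some $\varepsilon>0$ and some compact $K_0\subseteq\wt U$, it vanishes unless $K\subseteq K_0$ and $K$ has diameter at least $\varepsilon$. Then both limits below exist, and
\[
 \lim_{n\to\infty}\E\Big[\sum_{\CC\subseteq U}F(\varphi(\CC),Q_n^{\CC})\Big]
 =\lim_{n\to\infty}\E\Big[\sum_{\CC\subseteq\wt U}F(\CC,P_n^{\CC})\Big].
\]
\end{theorem}

\begin{remark}
We make no claim about the form at points of $\partial D$, where $|\varphi'|$ may degenerate. We also obtain no information about the value of $\alpha$. In particular, our results do not decide whether $\alpha>91/96$ for $\kappa=6$, which would disprove the Alexander--Orbach conjecture in the plane (see \cite{DMMY26}).
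\end{remark}

\subsection*{Outline}

Section~\ref{se:prelim} states the results that we use. In Section~\ref{se:elementary} we prove covariance under M\"obius maps and square roots, and in Section~\ref{se:general} we prove Theorems~\ref{th:form} and~\ref{th:diffusion}. Section~\ref{se:perc} contains the proof of Theorem~\ref{th:lattice}.

Here is the idea behind Theorem~\ref{th:form}. Up to a constant, $\CE$ is the only resistance form which is locally determined by $\Gamma$ and translation invariant. If we pull $\CE$ back by $\varphi$ and weight the result by $|\varphi'|^\alpha$, we get another locally determined form. For a general $\varphi$ we have no direct way to see that this form is translation invariant. For $\varphi=\exp$, however, a translation of the source becomes a rotation and dilation of the target, and the behavior of $\CE$ under these maps is known. So uniqueness gives covariance under $\exp$, up to a constant which cancels in $z^a=\exp(a\log z)$. We then show that covariance is preserved by locally uniform limits. M\"obius maps, square roots and limits are the only operations in the classical extremal proof of the Riemann mapping theorem, so every Riemann map is covariant.

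\subsection*{Notation}
We write $\D$ for the unit disk and $\varphi_*$ for the push-forward of measures. Conformal maps are injective and holomorphic. Unless we say otherwise, their domains are simply connected proper subdomains of $\C$. We abbreviate $\CE(f,f)$ to $\CE(f)$.

\section{Preliminaries}\label{se:prelim}

We discuss resistance forms in Section~\ref{ss:forms}, loop ensembles in Section~\ref{ss:cle}, and the canonical form and measure in Section~\ref{ss:canonical}.

\subsection{Resistance forms and energy measures}\label{ss:forms}

We refer to \cite[Chapter~2]{Kig01} and \cite{Kig12} for resistance forms. Let $X$ be a compact metrizable space. By a \emph{local resistance form} on $X$ we mean a resistance form $(\CE,\CF)$ such that the metric
\[ R(x,y)=\sup\{(f(x)-f(y))^2: f\in\CF,\ \CE(f)\le1\} \]
generates the topology of $X$, and $\CE(f,g)=0$ whenever $f$ and $g$ have disjoint supports. The metric determines the form. The space $\CF$ is a dense subalgebra of $C(X)$ which contains the constants and is stable under composition with Lipschitz functions. It therefore contains cutoff functions and partitions of unity.

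For a finite set $A\subseteq X$, the \emph{trace} $\CE_A(f)=\min\{\CE(g):g=f\text{ on }A\}$ is the energy of a connected electrical network on $A$. For continuous $f$ we have
\begin{equation}\label{eq:trace}
 \CE(f)=\sup_A\CE_A(f),
\end{equation}
and $f\in\CF$ exactly when the supremum is finite. The trace depends continuously on the restriction of $R$ to $A$. Indeed, for $o\in A$, its matrix on the functions vanishing at $o$ is the inverse of the matrix $\frac12(R(x,o)+R(y,o)-R(x,y))$.

For any finite measure of full support, $\CE$ is a regular, strongly local Dirichlet form \cite[Theorem~9.4]{Kig12}. The \emph{energy measure} of $f\in\CF$ is defined by
\begin{equation}\label{eq:energy}
 \int g\,d\nu_f=\CE(f,fg)-\tfrac12\CE(f^2,g),\qquad g\in\CF.
\end{equation}
We use the following standard facts \cite[Section~3.2]{FOT11}. The total mass of $\nu_f$ is $\CE(f)$. We have $\nu_f=\nu_g$ on any open set where $f-g$ is constant. Energy measures obey the product and chain rules, and they decrease when $f$ is truncated.

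For a positive $w\in C(X)$ we set
\[ (w\cdot\CE)(f)=\int w\,d\nu_f,\qquad f\in\CF. \]
This form is comparable to $\CE$, and it is local and Markovian by the facts above. Hence it is a local resistance form on $X$. By the product rule its energy measures are $w\nu_f$. We denote its resistance metric by $R^w$. Clearly
\begin{equation}\label{eq:compare}
 \min(w/v)\,R^w\le R^v\le\max(w/v)\,R^w
\end{equation}
for any two such weights $v,w$.

\subsection{Conformal loop ensembles}\label{ss:cle}

Let $\Gamma$ be a nested $\CLE_\kappa$ in $D$. A loop \emph{surrounds} a point, or has the point \emph{inside} it, if it winds around that point. A path in $D$ is \emph{admissible} if it crosses no loop. For points $x,y\in D$ which lie on no loop, let $\dpath(x,y)$ be the infimum of the diameters of the admissible paths from $x$ to $y$. These points fall into classes on which $\dpath$ is finite. The \emph{gaskets} are the $\dpath$-completions of the classes with more than one point, and $\pi$ is the continuous extension of the inclusion into $\C$; see \cite{AMY25b,MY25b}.

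Each loop has a gasket immediately inside it. Bulk gaskets are compact, and so are all gaskets when $D$ is a smooth Jordan domain. The points which lie on no loop are dense in each gasket. Each of them has only one preimage in its gasket, since only small loops come close to it.

For an open set $W$, let $\Gamma|_W$ be the collection of loops and maximal arcs of loops in $W$. Let $\pi^{-1}(W)$ be the part of the disjoint union of the gaskets which lies over $W$. As a topological space it is determined by $\Gamma|_W$. A conformal map $\varphi\colon D\to\wt D$ preserves admissibility and is locally bi-Lipschitz. It therefore induces a homeomorphism from $\pi^{-1}(D)$ for $\Gamma$ to $\pi^{-1}(\wt D)$ for $\varphi(\Gamma)$.

Besides conformal invariance and local finiteness, we use three properties of $\CLE_\kappa$.
\begin{enumerate}
\item[(P1)] \emph{Nesting} \cite{She09}. A fixed point $z\in D$ is almost surely surrounded by an infinite nested sequence of loops $\CL_1(z),\CL_2(z),\dots$ whose diameters tend to $0$. Given $\CL_k(z)$, the loops in its complementary component containing $z$ form a nested $\CLE_\kappa$ in that component.
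\item[(P2)] \emph{Local absolute continuity} \cite[Lemma~2.4]{MY26}. Let $\Gamma_1,\Gamma_2$ be nested $\CLE_\kappa$'s in $D_1,D_2$, and let $W$ be a disk with $\ol W\subseteq D_1\cap D_2$. Then the laws of $\Gamma_1|_W$ and $\Gamma_2|_W$ have the same null sets.
\item[(P3)] \emph{Continuity in the domain} \cite[Section~6]{AMY25a}. Suppose that conformal maps $\varphi_n$ on $D$ converge locally uniformly to a conformal map $\varphi$, and let $W$ be a disk with $\ol W\subseteq\varphi(D)$. Then the law of $\varphi_n(\Gamma)|_W$ converges in total variation to the law of $\varphi(\Gamma)|_W$.
\end{enumerate}

\subsection{The canonical form and measure}\label{ss:canonical}

Suppose that every gasket of $\Gamma$ carries a local resistance form. (On a gasket which is not compact, the form is also required to be regular, and the facts in Section~\ref{ss:forms} apply to functions of compact support.) For an open set $W\subseteq\C$, let $\CF(W;\Gamma)$ be the space of functions of finite energy with compact support in $\pi^{-1}(W)$. Energies are summed over the gaskets. We call this space, together with the energies of its elements, \emph{the form over $W$}. By \eqref{eq:energy} it determines the energy measures of its elements. By a partition of unity, the forms over the members of an open cover of $W$ determine the form over $W$.

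For a family of such forms, indexed by the domain $D$, consider the following conditions.
\begin{enumerate}
\item[(L)] For each open $W\subseteq\C$, the form over $W$ is almost surely given by a measurable function of $\Gamma|_W$, and this function is the same for all $D$.
\item[(T)] For each $D$ and $a\in\C$, almost surely $\CE(f(\cdot-a);\Gamma+a)=\CE(f;\Gamma)$ for all $f$.
\end{enumerate}
In \cite{MY25b,MY26}, condition (L) is phrased in terms of the internal forms of regions $V$ with $\ol V\subseteq W$ which are attached to the rest of their gasket at finitely many points. This is the same information. The internal form of $V$ is $f\mapsto\nu_f(\ol V)$, and any compact subset of $\pi^{-1}(W)$ is covered by finitely many such regions.

The next theorem is the main input to this paper.

\begin{theorem}[\cite{AMY25b,MY25b}]\label{th:MY}
Let $\kappa\in(4,8)$.
\begin{enumerate}[(i)]
\item There is a family $\CE(\cdot\,;\Gamma)$ of local resistance forms on the gaskets of the nested $\CLE_\kappa$ in every simply connected domain which satisfies \textup{(L)} and \textup{(T)}. There is $\alpha>0$ such that for each $D$ and $\lambda>0$, almost surely $\CE(f(\cdot/\lambda);\lambda\Gamma)=\lambda^{-\alpha}\CE(f;\Gamma)$ for all $f$.
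\item Any family of local resistance forms which satisfies \textup{(L)} and \textup{(T)} is a deterministic constant multiple of $\CE$. For this it is enough that the family be defined on the translates of $\D$.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem~1.7]{MY25b}. Two features of part (ii) matter here.

First, it assumes no covariance under scaling. Uniqueness is proved in \cite{MY25b} for the \emph{weak} $\CLE_\kappa$ resistance forms of Section~3.1 of that paper, and scale covariance is deduced afterwards. The resulting characterization by (L) and (T) alone is stated in \cite[Section~2.3.2]{MY26}.

Second, only one shape of domain is needed. The uniqueness theorem of \cite{MY25b} (Theorem~1.2 there, in its version for weak forms) concerns the single gasket inside $\CL_1(0)$ for the ensemble in $\D$. All other gaskets and domains are reduced to that one by local absolute continuity; see the discussion around \cite[Theorems~1.6 and~1.7]{MY25b}.

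From now on $\CE$ denotes the family in Theorem~\ref{th:MY}. We regard the gasket measure $\mu(\cdot\,;\Upsilon)$ as a measure on the abstract space $\Upsilon$, as in \cite{MY25b}. On a bulk gasket it is finite and has full support \cite[Propositions~1.4 and~1.5]{MY26}. By \cite{MS22}, for each conformal map $\varphi$ on $D$, almost surely
\begin{equation}\label{eq:measure}
 \mu(\cdot\,;\varphi(\Upsilon))=\varphi_*\big(|\varphi'|^d\mu(\cdot\,;\Upsilon)\big)
\end{equation}
for every bulk gasket $\Upsilon$.

\section{Covariance under elementary maps}\label{se:elementary}

In Section~\ref{ss:local} we check that covariance depends only on the germs of a map. In Section~\ref{ss:exp} we apply Theorem~\ref{th:MY} to rotations and to the exponential map.

\subsection{Covariant maps}\label{ss:local}

\begin{definition}\label{def:cov}
Let $\varphi$ be a conformal map on $D$, let $W\subseteq D$ be open, and let $c>0$. We say that $\varphi$ is \emph{$c$-covariant over $W$} if the following holds almost surely for a nested $\CLE_\kappa$ $\Gamma$ in $D$. The map $f\mapsto f\circ\varphi^{-1}$ is a bijection from $\CF(W;\Gamma)$ to $\CF(\varphi(W);\varphi(\Gamma))$, and
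\begin{equation}\label{eq:cov}
 \nu_{f\circ\varphi^{-1}}(\cdot\,;\varphi(\Gamma))=c\,\varphi_*\big(|\varphi'|^{-\alpha}\nu_f(\cdot\,;\Gamma)\big)\quad\text{for all }f\in\CF(W;\Gamma).
\end{equation}
We omit ``over $W$'' when $W=D$, and we say \emph{covariant} for $1$-covariant.
\end{definition}

A bulk gasket is a compact open subset of $\pi^{-1}(D)$. So Theorem~\ref{th:form} will follow once we know that every conformal map is covariant.

\begin{lemma}\label{le:local}
\begin{enumerate}[(i)]
\item If $\varphi$ is $c$-covariant over each member of a family of open sets, then it is $c$-covariant over their union.
\item Let $\varphi_1,\varphi_2$ be conformal maps on $D_1,D_2$ which agree on a disk $W$ with $\ol W\subseteq D_1\cap D_2$. If $\varphi_1$ is $c$-covariant over $W$, then so is $\varphi_2$.
\item If $\varphi$ is $c$-covariant on $D$ and $\psi$ is $c'$-covariant on $\varphi(D)$, then $\psi\circ\varphi$ is $cc'$-covariant and $\varphi^{-1}$ is $c^{-1}$-covariant.
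\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that the family $(W_i)$ is countable. Let $W$ be its union and let $f\in\CF(W;\Gamma)$. Choose finitely many $\chi_i\in\CF(W_i;\Gamma)$ whose sum is $1$ on the support of $f$. Each $\chi_if$ belongs to $\CF(W_i;\Gamma)$, so $f\circ\varphi^{-1}=\sum_i(\chi_if)\circ\varphi^{-1}$ has finite energy. The converse follows in the same way from a partition of unity for $\varphi(\Gamma)$. Near any point of $\pi^{-1}(W)$, the function $f$ agrees with an element of some $\CF(W_i;\Gamma)$. So the two measures in \eqref{eq:cov} agree near that point, and hence they are equal.

(ii) Let $\Gamma_j$ be a nested $\CLE_\kappa$ in $D_j$. We have $\varphi_j(\Gamma_j)|_{\varphi_j(W)}=\varphi_j(\Gamma_j|_W)$. Apply (L) to $W$ and to $\varphi_1(W)=\varphi_2(W)$. This shows that, outside a null event, the condition in Definition~\ref{def:cov} is a property of $\Gamma_j|_W$, and that it is the same property for $j=1,2$. Now use (P2).

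(iii) This follows from the chain rule, since $\varphi(\Gamma)$ is a nested $\CLE_\kappa$ in $\varphi(D)$.
\end{proof}

We will use (i) and (ii) together in the following form: \emph{a conformal map is $c$-covariant if near each point it agrees with some $c$-covariant map.} In particular, restrictions of $c$-covariant maps are $c$-covariant.

\subsection{Rotations and the exponential map}\label{ss:exp}

It is a familiar observation that uniqueness implies rotation invariance. We include the argument.

\begin{lemma}\label{le:affine}
Let $S(z)=\lambda z+a$ with $\lambda\in\C\setminus\{0\}$ and $a\in\C$. For each $D$, almost surely $\CE(f\circ S^{-1};S(\Gamma))=|\lambda|^{-\alpha}\CE(f;\Gamma)$ on all gaskets of $\Gamma$. In particular, affine maps are covariant.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:MY}(i) we only need to consider a rotation $S$ about $0$. The family $f\mapsto\CE(f\circ S^{-1};S(\Gamma))$ satisfies (L) and (T), so it equals $c\,\CE$ for a constant $c>0$. Take $D=\D$ and let $T(\Gamma)\in(0,\infty)$ be the resistance diameter of the gasket inside $\CL_1(0)$. Then $T(S(\Gamma))=T(\Gamma)/c$ almost surely. Since $S(\Gamma)$ has the law of $\Gamma$, this forces $c=1$.
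\end{proof}

\begin{proposition}\label{pr:exp}
There is $c_0>0$ such that $\exp$ is $c_0$-covariant on every translate of $\D$.
\end{proposition}

\begin{proof}
Let $D$ be a translate of $\D$ and let $\Gamma$ be a nested $\CLE_\kappa$ in $D$. The map $\exp$ is injective on any set of diameter less than $2\pi$, and it is bi-Lipschitz on $\ol D$. Thus $\exp(\Gamma)$ is a nested $\CLE_\kappa$ in the smooth Jordan domain $\exp(D)$. Moreover, $\exp$ maps each gasket of $\Gamma$, including its points over $\partial D$, homeomorphically onto a gasket of $\exp(\Gamma)$. Write $\log$ for the inverse and define
\begin{equation}\label{eq:pullback}
 \wt\CE(f;\Gamma)=\int|\pi(y)|^{\alpha}\,\nu_{f\circ\log}(dy;\exp(\Gamma))
\end{equation}
for those $f$ for which $f\circ\log$ has finite energy. The weight is continuous and bounded away from $0$ and $\infty$. By Section~\ref{ss:forms}, $\wt\CE$ is a local resistance form on each gasket of $\Gamma$. We check the two hypotheses of Theorem~\ref{th:MY}(ii).

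\emph{Condition \textup{(L)}.} It suffices to consider a disk $W$ of diameter at most $1$. If $W$ misses $\ol D$, then $\Gamma|_W$ and $\pi^{-1}(W)$ are empty. Otherwise $W\cup\ol D$ has diameter at most $3$, so $\exp$ is injective on it and
\[ \exp(\Gamma)|_{\exp(W)}=\exp(\Gamma|_W). \]
Hence $\wt\CE$ over $W$ is computed as follows. Apply $\exp$ to $\Gamma|_W$, apply the function that (L) provides for $\CE$ and the set $\exp(W)$, weight the result by $|\pi|^\alpha$, and transport it back to $W$. None of these steps depends on $D$.

\emph{Condition \textup{(T)}.} Let $a\in\C$ and $S(z)=e^az$. Then $\exp(\Gamma+a)=S(\exp(\Gamma))$. Put $g=f\circ\log$. The function on the gasket of $\exp(\Gamma+a)$ which corresponds to $f(\cdot-a)$ is $g\circ S^{-1}$. By Lemma~\ref{le:affine} and \eqref{eq:energy}, its energy measure is $|e^a|^{-\alpha}S_*\nu_g$. Therefore
\[
 \wt\CE(f(\cdot-a);\Gamma+a)=\int|e^a\pi(y)|^\alpha\,|e^a|^{-\alpha}\,\nu_g(dy;\exp(\Gamma))=\wt\CE(f;\Gamma).
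\]

Theorem~\ref{th:MY}(ii) now gives $\wt\CE=c_0\CE$ for a constant $c_0>0$ which does not depend on $D$. In particular the two forms have the same domain, and their energy measures differ by the factor $c_0$. Since $|\exp'(z)|=|e^z|$, this says exactly that \eqref{eq:cov} holds with $\varphi=\exp$ and $c=c_0$.
\end{proof}

We do not need to compute $c_0$, because it cancels in the next statement.

\begin{corollary}\label{co:power}
A M\"obius map is covariant on any simply connected domain which does not contain its pole. A branch of $\sqrt z$ is covariant on any simply connected domain which does not contain $0$.
\end{corollary}

\begin{proof}
Near any point, a branch of $\log$ is the inverse of the restriction of $\exp$ to a translate of $\D$. It is therefore $c_0^{-1}$-covariant near that point. For $a\ne0$, Lemmas~\ref{le:local} and~\ref{le:affine} show that any branch of $z^a=\exp(a\log z)$ is covariant on a small disk around any $z\neq0$, the constant being $c_0\cdot1\cdot c_0^{-1}=1$. Take $a=1/2$ and $a=-1$, and recall that every M\"obius map is a composition of affine maps and $z^{-1}$.
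\end{proof}

\section{Covariance under general conformal maps}\label{se:general}

\subsection{Limits of covariant maps}

The form is only a measurable function of the loops, so it need not change continuously when the loops are deformed. Property (P3) makes up for this.

\begin{proposition}\label{pr:closed}
Suppose that covariant maps $\varphi_n$ on $D$ converge locally uniformly to a conformal map $\varphi$. Then $\varphi$ is covariant.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a nested $\CLE_\kappa$ in $D$, and put $\Gamma_n=\varphi_n(\Gamma)$ and $\wt\Gamma=\varphi(\Gamma)$. Fix $z\in\varphi(D)$. By Lemma~\ref{le:local}(i), it suffices to prove covariance over a neighborhood of $\varphi^{-1}(z)$.

Let $B$ be a disk centered at $z$ with $\ol B\subseteq\varphi(D)$. We choose its radius so that, almost surely, no loop of $\wt\Gamma$ lies in $\ol B$ and touches $\partial B$. There are countably many loops, so this excludes only countably many radii. For large $n$ we have $\ol B\subseteq\varphi_n(D)$. The maps $\varphi_n\circ\varphi^{-1}$ and their inverses converge to the identity, uniformly on a neighborhood of $\ol B$.

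\emph{Step 1. Coordinates for the configuration in $B$.} Let $p$ be a polygonal path in $B$ with rational vertices. For a loop ensemble $\Sigma$ put
\[ \delta_p(\Sigma)=\min\Big(\dist(p,\partial B),\ \inf_\gamma d_{\mathrm{curve}}(p,\gamma)\Big). \]
Here $\gamma$ ranges over the arcs of the loops of $\Sigma$, and $d_{\mathrm{curve}}$ is the uniform distance modulo reparameterization. Only arcs in $B$ affect this quantity, so the sequence $\Delta(\Sigma)=(\delta_p(\Sigma))_p$ is a function of $\Sigma|_B$.

Conversely, $\Delta(\Sigma)$ determines the closure of the set of arcs of $\Sigma$ in the space of curves in $B$. By local finiteness, the non-constant curves in this closure are themselves arcs. So $\Delta(\Sigma)$ determines $\Sigma|_B$. A countable family of Borel functions which separates points generates the $\sigma$-algebra, and hence every measurable function of $\wt\Gamma|_B$ is a measurable function of $\Delta(\wt\Gamma)$. Finally, $\varphi_n\circ\varphi^{-1}$ matches the arcs of $\wt\Gamma$ with those of $\Gamma_n$, so
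\begin{equation}\label{eq:Delta}
 \Delta(\Gamma_n)\to\Delta(\wt\Gamma)\quad\text{coordinatewise, almost surely.}
\end{equation}

\emph{Step 2. Gaskets contained in $B$.} Fix a rational point $u\in B$ and an integer $k\ge1$. Among the loops of $\Sigma$ which lie in $B$ and surround $u$, let $\CL^{u,k}(\Sigma)$ be the $k$th from the outside. We record the resistance metric of its gasket by the compact set
\[
 G(\Sigma)=\big\{(\pi(x),\pi(y),R(x,y;\Sigma)): x,y\text{ in the gasket of }\CL^{u,k}(\Sigma)\big\}\subseteq\C^2\times\R .
\]
This gasket is a compact open subset of $\pi^{-1}(B)$. So by (L), $G(\Gamma_n)$ and $G(\wt\Gamma)$ are obtained by applying one and the same measurable function to $\Gamma_n|_B$ and $\wt\Gamma|_B$. By (P3),
\begin{equation}\label{eq:law}
 (\Delta(\Gamma_n),G(\Gamma_n))\to(\Delta(\wt\Gamma),G(\wt\Gamma))\quad\text{in law.}
\end{equation}

We now compute the almost sure limit of $G(\Gamma_n)$. Let $\CL\in\Gamma$ be the loop with $\varphi(\CL)=\CL^{u,k}(\wt\Gamma)$, and let $\Upsilon$ be its gasket. We claim that $\varphi_n(\CL)=\CL^{u,k}(\Gamma_n)$ for large $n$. By uniform convergence, $\varphi_n(\CL)$ eventually lies in $B$ and surrounds $u$. The loops which precede it in the nesting order are the images of the finitely many loops $\CL'$ which precede $\CL$. By the choice of $B$, each $\varphi(\CL')$ either lies in $B$ or has a point in $\varphi(D)\setminus\ol B$. So for large $n$ we have $\varphi_n(\CL')\subseteq B$ exactly when $\varphi(\CL')\subseteq B$. This proves the claim.

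Put $w_n=|\varphi_n'|^{-\alpha}$ and $w=|\varphi'|^{-\alpha}$. Since $\varphi_n$ is covariant, for large $n$ we have
\[ G(\Gamma_n)=\big\{(\varphi_n(\pi(x)),\varphi_n(\pi(y)),R^{w_n}(x,y;\Gamma)):x,y\in\Upsilon\big\}. \]
On the compact set $\pi(\Upsilon)$ we have $\varphi_n\to\varphi$ and $w_n/w\to1$ uniformly. By \eqref{eq:compare}, $G(\Gamma_n)$ converges almost surely in the Hausdorff metric to
\[ G^*=\big\{(\varphi(\pi(x)),\varphi(\pi(y)),R^{w}(x,y;\Gamma)):x,y\in\Upsilon\big\}. \]
Together with \eqref{eq:Delta} and \eqref{eq:law}, this shows that $(\Delta(\wt\Gamma),G^*)$ and $(\Delta(\wt\Gamma),G(\wt\Gamma))$ have the same law. By Step 1, $G(\wt\Gamma)=H(\Delta(\wt\Gamma))$ almost surely for a measurable function $H$. The equality of laws then gives $G^*=H(\Delta(\wt\Gamma))$ almost surely. Thus $G^*=G(\wt\Gamma)$.

Suppose that $x,y\in\Upsilon$ lie on no loop. Then each of these two sets has exactly one element over $(\varphi(\pi(x)),\varphi(\pi(y)))$, and so
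\[ R(\varphi(x),\varphi(y);\wt\Gamma)=R^w(x,y;\Gamma). \]
By continuity this holds for all $x,y\in\Upsilon$. Since the metric determines the form, $\varphi$ carries $w\cdot\CE(\cdot\,;\Gamma)$ on $\Upsilon$ to $\CE(\cdot\,;\wt\Gamma)$ on $\varphi(\Upsilon)$. Every loop of $\wt\Gamma$ in $B$ equals $\CL^{u,k}(\wt\Gamma)$ for some $u$ and $k$. So, almost surely, this conclusion holds for the gaskets of all loops of $\wt\Gamma$ in $B$.

\emph{Step 3. All gaskets near $z$.} Let $\CL_j(z)$ be as in (P1) for $\wt\Gamma$, and let $V_j$ be its complementary component containing $z$. We can choose $j$ and a disk $W$ centered at $z$ so that the event
\[ A=\{\CL_j(z)\subseteq B,\ \ol W\subseteq V_j\} \]
has positive probability. On $A$, every gasket of $\wt\Gamma$ with a point over $W$ belongs to $\CL_j(z)$ or to a loop inside it, and all of these loops lie in $B$. By Step 2, the condition of Definition~\ref{def:cov} over $\varphi^{-1}(W)$, with $c=1$, holds almost surely on $A$.

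By (L), this condition is a property of $\wt\Gamma|_W$. By (P1), the law of $\wt\Gamma|_W$ given $A$ is a mixture of the laws of the restrictions to $W$ of nested $\CLE_\kappa$'s in domains containing $\ol W$. By (P2), it has the same null sets as the unconditional law. So the condition holds almost surely.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:form} and~\ref{th:diffusion}}

\begin{proof}[Proof of Theorem~\ref{th:form}]
We follow the extremal proof of the Riemann mapping theorem, which is due to Fej\'er and Riesz and rests on Koebe's square root transformation (see \cite[Theorem~14.8]{Rud87}).

Let $V$ be a bounded simply connected domain and let $z_0\in V$. Let $\mathcal H$ be the set of \emph{covariant} conformal maps $h$ from $V$ into $\D$ with $h(z_0)=0$. It contains an affine map by Lemma~\ref{le:affine}. Choose $h_n\in\mathcal H$ such that $|h_n'(z_0)|$ tends to the supremum of this quantity over $\mathcal H$. By the theorems of Montel and Hurwitz, a subsequence converges locally uniformly to a conformal map $h$ from $V$ into $\D$. By Proposition~\ref{pr:closed}, $h\in\mathcal H$.

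Suppose that $h$ omits a point $a\in\D$, and write $M_a(z)=(z-a)/(1-\bar az)$. The domain $M_a(h(V))$ is simply connected and omits $0$, so it carries a branch $s$ of the square root. Put $b=s(-a)$ and
\[ g=M_b\circ s\circ M_a\circ h. \]
Then $g\in\mathcal H$ by Corollary~\ref{co:power} and Lemma~\ref{le:local}(iii). But
\[ |g'(z_0)|=\frac{1+|a|}{2\sqrt{|a|}}\,|h'(z_0)|>|h'(z_0)|, \]
which contradicts the choice of $h$. So $h$ maps $V$ onto $\D$. Any other conformal map from $V$ onto $\D$ is the composition of $h$ with a M\"obius map, and is therefore covariant too.

Now let $\varphi\colon D\to\wt D$ be any conformal map. Let $W$ be a disk with $\ol W\subseteq D$ and let $S$ be an affine map from $W$ onto $\D$. The domain $V=\varphi(W)$ is bounded and simply connected, and $S\circ\varphi^{-1}$ maps it conformally onto $\D$. So $S\circ\varphi^{-1}$ is covariant on $V$, and by Lemma~\ref{le:local}(iii) the restriction $\varphi|_W$ is covariant. Since $W$ was arbitrary, $\varphi$ is covariant. Taking total masses in \eqref{eq:cov} gives \eqref{eq:main}.
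\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:diffusion}]
Let $\wt w,\wt m$ be positive continuous functions on $\wt D$, and put
\[ w=(\wt w\circ\varphi)|\varphi'|^{-\alpha},\qquad m=(\wt m\circ\varphi)|\varphi'|^d. \]
By \eqref{eq:cov} and \eqref{eq:measure}, the homeomorphism $\varphi\colon\Upsilon\to\varphi(\Upsilon)$ carries the pair $(w\cdot\CE,m\mu)$ to the pair $(\wt w\cdot\CE,\wt m\mu)$. It therefore carries $X^{w,m}$ to $X^{\wt w,\wt m}$. Part (i) is the case $\wt w=\wt m=1$. Part (ii) follows from the identity $\rho_{\wt D}\circ\varphi=|\varphi'|\rho_D$.

For (iii), suppose that $\varphi(X^{1,1})$ is a time change of the Brownian motion on $\varphi(\Upsilon)$, and put $w=|\varphi'|^{-\alpha}$. By (i), the diffusions of $\CE$ and $w\cdot\CE$ on $\Upsilon$ have the same hitting distributions. So for each finite $A\subseteq\Upsilon$, the traces of the two forms on $A$ are connected networks with the same transition probabilities. Their conductances are then proportional. Considering unions of finite sets, we see that the constant does not depend on $A$. Hence $w\cdot\CE=\lambda\CE$ for some $\lambda>0$, and so $w\nu_f=\lambda\nu_f$ for all $f$.

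Every non-empty open subset of $\Upsilon$ supports a non-constant function of finite energy, and is charged by its energy measure. Thus $w=\lambda$ on $\pi(\Upsilon)$. The harmonic function $\log|\varphi'|$ is then constant on the outer boundary of $\pi(\Upsilon)$. By the maximum principle it is constant on a non-empty open set, so $\varphi$ is affine.
\end{proof}

\section{Random walk on critical percolation}\label{se:perc}

The convergence theorem of \cite{DMMY26} is for unit conductances. In Section~\ref{ss:weights} we show by a deterministic argument that it persists when the conductances are multiplied by a continuous weight. We then prove Theorem~\ref{th:lattice} in Section~\ref{ss:lattice}.

\subsection{Weighted networks}\label{ss:weights}

Let $X_n$ be finite connected networks with conductances $c_n$, energies $\CE_n$ and resistance metrics $R_n$. Let $\CE$ be a local resistance form on a compact space $X$, with metric $R$. Assume that $(X_n,R_n)$ and $(X,R)$ are isometrically embedded in a compact metric space in which $X_n\to X$ in the Hausdorff sense.

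For functions $f_n$ on $X_n$ and $f\in C(X)$, we write $f_n\to f$ if $f_n(x_n)\to f(x)$ whenever $x_n\to x$. For a function $w_n$ on $X_n$ we put
\[ (w_n\cdot\CE_n)(f)=\sum_{\{x,y\}}c_n(x,y)\frac{w_n(x)+w_n(y)}2(f(x)-f(y))^2 . \]
If $w_n>0$, we write $R_n^{w_n}$ for the resistance metric of this form.

\begin{proposition}\label{pr:weights}
Suppose that $w_n\to w$, where $w_n$ and $w$ are positive. Then $R_n^{w_n}(x_n,y_n)\to R^w(x,y)$ whenever $x_n\to x$ and $y_n\to y$.
\end{proposition}

\begin{proof}
\emph{Step 1. The unweighted energies.} The bound $(f(x)-f(y))^2\le R_n(x,y)\CE_n(f)$ shows that sequences of bounded energy are equicontinuous. If $A\subseteq X$ is finite and $A_n\subseteq X_n$ converges to it point by point, then the trace of $\CE_n$ on $A_n$ converges to $\CE_A$, by Section~\ref{ss:forms}. With \eqref{eq:trace} this gives
\begin{equation}\label{eq:liminf}
 \CE(f)\le\liminf_n\CE_n(f_n)\quad\text{whenever }f_n\to f.
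\end{equation}
Given $f\in\CF$, copy its values from $A$ to $A_n$ and extend harmonically to $X_n$. The energies of these extensions converge to $\CE_A(f)\le\CE(f)$. Let $A$ increase to a dense set, slowly enough in $n$. By equicontinuity and \eqref{eq:liminf}, we obtain $f_n\to f$ with $\CE_n(f_n)\to\CE(f)$. We call this a \emph{recovery sequence} for $f$. It is non-negative if $f$ is.

\emph{Step 2. The weighted energies.} Let $f_n\to f$ with $\sup_n\CE_n(f_n)<\infty$. We claim that
\begin{equation}\label{eq:wliminf}
 \int v\,d\nu_f\le\liminf_n\,(v_n\cdot\CE_n)(f_n)\quad\text{whenever }v_n\to v\ge0.
\end{equation}
We use oscillating test functions, as in the proof of the domination principle for energy measures (see \cite{Mos94}). Let $\psi\in\CF$ be non-negative, and let $\psi_n\ge0$ be a recovery sequence for it. The product and chain rules give
\[ \CE(\psi\cos f)+\CE(\psi\sin f)=\CE(\psi)+\int\psi^2\,d\nu_f . \]
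On the other hand, for $r,r'\ge0$ and $t,t'\in\R$,
\[ |re^{it}-r'e^{it'}|^2=(r-r')^2+rr'|e^{it}-e^{it'}|^2\le(r-r')^2+\frac{r^2+r'^2}2(t-t')^2 . \]
Summing over the edges gives
\[ \CE_n(\psi_n\cos f_n)+\CE_n(\psi_n\sin f_n)\le\CE_n(\psi_n)+(\psi_n^2\cdot\CE_n)(f_n). \]
Apply \eqref{eq:liminf} to the left side and use $\CE_n(\psi_n)\to\CE(\psi)$. This proves \eqref{eq:wliminf} for $v=\psi^2$ and $v_n=\psi_n^2$. The general case follows, since $\sqrt v$ is a uniform limit of such functions $\psi$ and the energies $\CE_n(f_n)$ are bounded.

Now let $f_n$ be a recovery sequence for $f$. Apply \eqref{eq:wliminf} to $w$ and to $\max w-w$. Since $\CE_n(f_n)\to\CE(f)$, the two inequalities together give
\begin{equation}\label{eq:wrecovery}
 (w_n\cdot\CE_n)(f_n)\to(w\cdot\CE)(f).
\end{equation}

\emph{Step 3. Resistances.} By \eqref{eq:wrecovery} and the variational definition of resistance, $\liminf_nR_n^{w_n}(x_n,y_n)\ge R^w(x,y)$. For the reverse inequality, choose $f_n$ with
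\[ f_n(y_n)=0,\qquad (w_n\cdot\CE_n)(f_n)\le1,\qquad f_n(x_n)^2=R_n^{w_n}(x_n,y_n). \]
The weights $w_n$ are uniformly positive for large $n$, so $\CE_n(f_n)$ is bounded. By equicontinuity, every subsequence has a further subsequence along which $f_n\to f$ for some $f$. By \eqref{eq:wliminf} we have $(w\cdot\CE)(f)\le1$. So along this subsequence $R_n^{w_n}(x_n,y_n)\to(f(x)-f(y))^2\le R^w(x,y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lattice}}\label{ss:lattice}

We use two published results. Consider compact metric spaces equipped with a finite measure and a continuous map to $\C$. We say that $(X_n,R_n,\mu_n,\pi_n)$ converges to $(X,R,\mu,\pi)$ if the spaces can be embedded isometrically in a compact space so that $X_n\to X$ in the Hausdorff sense, $\mu_n\to\mu$ weakly, and $\pi_n\to\pi$.
\begin{itemize}
\item \cite[Theorem~1.1]{DMMY26}. Let $\CC_n^j$ be the cluster of $j$th largest diameter. There are constants $q_n,a_n$, with $b_n=q_na_n$, such that the following holds. Equip $\CC_n^j$ with conductance $q_n$ on each edge, mass $1/a_n$ at each vertex, and its inclusion in the plane. Then for each $j$ it converges in law to $(\Upsilon^j,R,\mu,\pi)$, where $\Upsilon^j$ is the $j$th largest gasket of a nested $\CLE_6$ in $\Lambda$.
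\item \cite[Theorem~1.2 and Section~7]{Cro18}. Suppose that compact resistance metric spaces with measures of full support converge in this sense, and that the starting points converge. Then the images in $\C$ of the associated Markov processes converge in law. By integrating over the starting point, the same holds for the stationary processes.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:lattice}]
Put $w=|\varphi'|^{-\alpha}$ and $m=|\varphi'|^d$. For a gasket with $\pi(\Upsilon)\subseteq U$, let $Q^\Upsilon$ be the law of $\varphi(\pi(X^{w,m}))$ in stationarity. For a gasket with $\pi(\Upsilon)\subseteq\wt U$, let $P^\Upsilon$ be the law of $\pi(X^{1,1})$ in stationarity.

Fix $j$. By Skorokhod's representation theorem we may assume that $\CC_n^j\to\Upsilon^j$ almost surely. If $\pi(\Upsilon^j)\not\subseteq U$, then eventually $\CC_n^j\not\subseteq\varphi^{-1}(K_0)$, so this cluster contributes nothing to the sum.

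If $\pi(\Upsilon^j)\subseteq U$, then eventually $\CC_n^j$ lies in a fixed compact subset of $U$. By Proposition~\ref{pr:weights} and compactness, the weighted resistance metrics converge uniformly. The measures weighted by $m$ converge weakly, and $\varphi\circ\pi_n\to\varphi\circ\pi$. So the weighted networks converge to $(\Upsilon^j,R^w,m\mu,\varphi\circ\pi)$. The Markov process of the weighted network has exactly the rates \eqref{eq:rates}. By \cite{Cro18},
\[ \big(\varphi(\CC_n^j),Q_n^{\CC_n^j}\big)\to\big(\varphi(\pi(\Upsilon^j)),Q^{\Upsilon^j}\big). \]

Only clusters of diameter at least some $\varepsilon'>0$ contribute to the sum. By the Russo--Seymour--Welsh and BK inequalities, the number of such clusters has an exponential tail, uniformly in $n$. We can therefore take expectations and sum over $j$ by dominated convergence. This gives
\begin{equation}\label{eq:left}
 \lim_n\E\Big[\sum_{\CC\subseteq U}F(\varphi(\CC),Q_n^{\CC})\Big]=\E\Big[\sum_{\pi(\Upsilon)\subseteq U}F(\varphi(\pi(\Upsilon)),Q^\Upsilon)\Big].
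\end{equation}
The same argument, applied to the identity map of $\wt U$, gives
\begin{equation}\label{eq:right}
 \lim_n\E\Big[\sum_{\CC\subseteq\wt U}F(\CC,P_n^{\CC})\Big]=\E\Big[\sum_{\pi(\Upsilon)\subseteq\wt U}F(\pi(\Upsilon),P^\Upsilon)\Big].
\end{equation}

In both formulas the gaskets are those of a nested $\CLE_6$ $\Gamma$ in $\Lambda$. By (L) and the locality of $\mu$, the sum on the right of \eqref{eq:left} is a function of $\Gamma|_W$ for an open set $W$ with compact closure in $U$. For $\kappa=6$, the law of $\Gamma|_W$ is the same in every Jordan domain containing $\ol W$, because it is the scaling limit of a product measure \cite{CN06}. So we may take $\Gamma$ to be a nested $\CLE_6$ in $U$ in \eqref{eq:left}, and likewise in $\wt U$ in \eqref{eq:right}. Couple these two ensembles by $\varphi$. By Theorem~\ref{th:diffusion}(i), almost surely $Q^\Upsilon=P^{\varphi(\Upsilon)}$ for every bulk gasket $\Upsilon$. The two sums then agree term by term.
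\end{proof}

\end{document}
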